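\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\oJ}{\overline{J}}
\newcommand{\oP}{\overline{P}}
\newcommand{\odelta}{\overline{\delta}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\cT}{\widetilde{T}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mQ}{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Paneitz energy and its boundary operators]{The Paneitz energy and the conformal covariance of its boundary operators}
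\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Case's theorem that the Paneitz operator admits four explicit conformally covariant boundary operators which define a symmetric bilinear form. We write the form so that its boundary term is of first order in the Dirichlet data, and deduce its conformal invariance from two divergence identities. The covariance of the second- and third-order boundary operators, and of the Paneitz operator itself, then follows from Green's formula.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An energy functional involves fewer derivatives than the operators it determines, and so its symmetries can be easier to see. The conformal Laplacian gives the model for this. Let $(X^{n+1},g)$ be a Riemannian manifold with boundary $(M^n,h)$ and outward unit normal $\eta$. Write $P=\frac{1}{n-1}(\Ric-Jg)$ for the Schouten tensor, $J$ for its trace, $A=\nabla\eta\rv_{TM}$ for the second fundamental form, $H=\tr_hA$, and $A_0=A-\frac{H}{n}h$. The energy
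\[ \int_X\left(\lv\nabla u\rv^2+\frac{n-1}{2}Ju^2\right)+\frac{n-1}{2n}\oint_MHu^2 \]
is conformally invariant, and Green's formula turns this one fact into the covariance of both the conformal Laplacian and the Robin operator $\eta+\frac{n-1}{2n}H$ (cf.\ \cite{Escobar}). The purpose of this article is to carry out the same argument at order four.

With $\delta=\tr\nabla$ and $\Delta=\delta\nabla$, the Paneitz operator~\cite{Paneitz} and the $Q$-curvature are
\begin{align*}
 L_4u & = \Delta^2u+\delta\bigl((4P-(n-1)Jg)(\nabla u)\bigr)+\frac{n-3}{2}Q_4u, \\
 Q_4 & = -\Delta J-2\lv P\rv^2+\frac{n+1}{2}J^2 .
\end{align*}
Case~\cite{Case} associated to $L_4$ the boundary operators
\begin{align*}
 B_0^3u & = u, \\
 B_1^3u & = \eta u+\frac{n-3}{2n}Hu, \\
 B_2^3u & = -\oDelta u+\nabla^2u(\eta,\eta)+\frac{n-2}{n}H\eta u+\frac{n-3}{2}T_2^3u, \\
 B_3^3u & = -\eta\Delta u-2\oDelta\eta u-\frac{n-3}{2n}H\nabla^2u(\eta,\eta)+\frac{4}{n-1}\lp A_0,\onabla^2u\rp \\
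  & \quad -\frac{3n-5}{2n}H\oDelta u-\frac{2(n-4)}{n}\lp\onabla H,\onabla u\rp+S_2^3\eta u+\frac{n-3}{2}T_3^3u,
\end{align*}
in which bars refer to $(M,h)$ and
\begin{align*}
 T_2^3 & = \oJ-P(\eta,\eta)+\frac{n-2}{2n^2}H^2, \\
 S_2^3 & = \frac{3n-5}{2}\oJ+\frac{n-7}{2}P(\eta,\eta)+\frac12\lv A_0\rv^2-\frac{3n^2-7n+6}{4n^2}H^2, \\
 T_3^3 & = \eta J-\frac{2}{n}\oDelta H-\frac{4}{n-1}\lp A_0,\oP\rp+\frac{n-3}{2n}HP(\eta,\eta) \\
  & \quad +\frac{3n-1}{2n}H\oJ+\frac{n+1}{2n(n-1)}H\lv A_0\rv^2-\frac{n^2-n+2}{4n^3}H^3 .
\end{align*}
A surface has no intrinsic Schouten tensor, so for $n=2$ we define $\oP$ by~\eqref{eqn:mobius} below. We give a new proof of the following result, which is \cite[Theorem~1.1]{Case} together with the energy identity that accompanies it.

\begin{thm}[Case]
 \label{thm:main}
 Let $(X^{n+1},g)$, $n\geq2$, be a Riemannian manifold with boundary $M$.
 \begin{enumerate}
  \item If $\hg=e^{2\sigma}g$ with $\sigma\in C^\infty(X)$, then for $u\in C^\infty(X)$ and $0\leq k\leq3$,
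  \[ \hB_k^3u=e^{-\frac{n+2k-3}{2}\sigma}B_k^3\bigl(e^{\frac{n-3}{2}\sigma}u\bigr) . \]
  \item The bilinear form
  \[ \mQ_4(u,v)=\int_Xu\,L_4v+\oint_M\left(B_0^3(u)B_3^3(v)+B_1^3(u)B_2^3(v)\right) \]
  is symmetric. More precisely, if $(f_1,\psi_1)=(B_0^3u,B_1^3u)$, $(f_2,\psi_2)=(B_0^3v,B_1^3v)$ and $\cT_2^3=T_2^3+\frac{2}{n^2}H^2$, then
 \end{enumerate}
 \begin{equation}
  \label{eqn:case}
  \begin{split}
   \mQ_4(u,v) & = \int_X\left(\Delta u\,\Delta v-(4P-(n-1)Jg)(\nabla u,\nabla v)+\frac{n-3}{2}Q_4uv\right) \\
   & \quad +\oint_M\biggl(2\lp\onabla f_1,\onabla\psi_2\rp+2\lp\onabla f_2,\onabla\psi_1\rp-\frac2nH\psi_1\psi_2 \\
   & \qquad +\frac{n-3}{2}\cT_2^3(f_1\psi_2+f_2\psi_1)-\left(\frac{4}{n-1}A_0-\frac2nHh\right)(\onabla f_1,\onabla f_2) \\
   & \qquad +\frac{n-3}{2}\left(\frac2n\oDelta H+T_3^3-\frac{n-3}{2n}H\cT_2^3\right)f_1f_2\biggr) .
  \end{split}
 \end{equation}
\end{thm}

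Here and below, functions under an integral are taken to have compact support in $X$. This is no restriction when $X$ is compact, nor for the local statement~(1).

Our proof is based on a leaner expression for $\mQ_4$. Set
\begin{gather*}
 a=\frac{n-3}{2}, \qquad D=\Delta-aJ, \qquad \mu=\frac Hn, \qquad \kappa=\frac{\lv A_0\rv^2}{2(n-1)}, \qquad N=\mu h-\frac{A_0}{n-1}, \\
 U=2\oJ+\mu^2+\kappa, \qquad V=4\lp N,\oP\rp+4\kappa\mu-(n-1)\mu^3 .
\end{gather*}
Given $u$, put $f=u\rv_M$ and $\psi=B_1^3u=\eta u+a\mu f$, and define
\begin{align}
 \label{eqn:I} I(u) & = (Du)^2-(4P-2Jg)(\nabla u,\nabla u)+2a\left(J^2-\lv P\rv^2\right)u^2, \\
 \label{eqn:b} b(u) & = 4\lp\onabla f,\onabla\psi\rp+(4N-2\mu h)(\onabla f,\onabla f)-2\mu\psi^2+2aUf\psi+aVf^2 .
\end{align}
We write $I(u,v)$ and $b(u,v)$ for the symmetric polarizations, and set
\[ \mE(u,v)=\int_XI(u,v)+\oint_Mb(u,v) . \]
Neither density contains a derivative of curvature. Theorem~\ref{thm:main} comes from the next two facts.

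\begin{prop}
 \label{prop:invariance}
 If $\hg=e^{2\sigma}g$, then $\widehat{\mE}(e^{-a\sigma}u,e^{-a\sigma}v)=\mE(u,v)$.
\end{prop}

\begin{prop}
 \label{prop:green}
 It holds that $\mE=\mQ_4$.
\end{prop}

The operator $B_3^3$ goes back to Chang and Qing~\cite{ChangQing} in dimension four. Tractor constructions of boundary operators were given by Branson and Gover~\cite{BransonGover} and by Gover and Peterson~\cite{GoverPeterson}, who use them to form self-adjoint boundary problems. Explicit formulas were worked out by Grant, Stafford and Juhl; see~\cite{Case,Juhl} for this history. Case proves part~(1) by tabulating the conformal linearizations of twenty-two operators, sixteen of them homogeneous of degree three, and checking that the right combinations cancel. He proves part~(2) by a separate integration by parts. Proposition~\ref{prop:green} is that integration by parts, written out in full. The saving is in part~(1): the tables are replaced by Lemmas~\ref{lem:interior} and~\ref{lem:boundary}, and we never compute the variation of $B_2^3$, of $B_3^3$, or of a derivative of curvature. Case's tables also produce operators at other weights, which are not part of Theorem~\ref{thm:main} and which we do not treat.

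The individual tools are not new. Linearizing in the conformal factor is Branson's method~\cite{Branson}, and we found $b$ by rearranging Case's identity~\eqref{eqn:case}, although the proof does not assume that identity. Case and Luo~\cite{CaseLuo} use the invariance of the analogous sixth-order form in the opposite direction: they first prove covariance of the operators, and then check symmetry in a convenient metric. Completing a bulk action by boundary terms is a standard device in physics. Paci and Solodukhin~\cite{PaciSolodukhin} apply it to an auxiliary-field form of the Paneitz action in dimension four, and obtain conformal boundary conditions from it.

This article is organized as follows.

Section~\ref{sec:background} fixes notation and lists the classical formulas that we use.

Section~\ref{sec:energy} contains the two divergence identities and the proof of Proposition~\ref{prop:invariance}.

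Section~\ref{sec:operators} contains the proofs of Proposition~\ref{prop:green} and Theorem~\ref{thm:main}.

\section{Conformal geometry along the boundary}
\label{sec:background}

We identify vectors with covectors using the metric, and omit restrictions to $M$. The normalization of $\oJ$ is that $2(n-1)\oJ$ is the scalar curvature of $h$. The contracted Bianchi identity says that $\delta(P-Jg)=0$. Since $(n-1)N=Hh-A$, the contracted Gauss and Codazzi equations and the splitting of the Laplacian take the form
\begin{align}
 \label{eqn:gauss} J & = \oJ+P(\eta,\eta)-\frac n2\mu^2+\kappa, \\
 \label{eqn:codazzi} \odelta N & = -P(\eta,\cdot)\rv_{TM}, \\
 \label{eqn:laplace} \Delta u & = \oDelta u+\nabla^2u(\eta,\eta)+n\mu\,\eta u .
\end{align}
For $\hg=e^{2\sigma}g$ one has
\begin{gather*}
 \widehat{P}=P-\nabla^2\sigma+d\sigma\otimes d\sigma-\tfrac12\lv\nabla\sigma\rv^2g, \qquad \widehat{\Delta}u=e^{-2\sigma}\bigl(\Delta u+(n-1)\lp\nabla\sigma,\nabla u\rp\bigr), \\
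 \widehat{\eta}=e^{-\sigma}\eta, \qquad \widehat{A}=e^{\sigma}\bigl(A+(\eta\sigma)h\bigr) .
\end{gather*}
These standard facts (see \cite[Chapter~1]{Besse}) are our only input. In particular, $\widehat{A}_0=e^\sigma A_0$ and $\widehat{\mu}=e^{-\sigma}(\mu+\eta\sigma)$. Hence the Dirichlet data of $\hu=e^{-a\sigma}u$ with respect to $\hg$ are
\begin{equation}
 \label{eqn:data}
 \widehat{f}=e^{-a\sigma}f, \qquad \widehat{\psi}=e^{-(a+1)\sigma}\psi .
\end{equation}
This is Theorem~\ref{thm:main}(1) for $k=0,1$.

A function or covariant tensor $F=F(g,u)$ has \emph{weight} $w$ if $F(c^2g,c^{-a}u)=c^wF(g,u)$ for all constants $c>0$. Its \emph{variation} in the direction $\sigma$ is
\[ F'=\left.\frac{d}{dt}\right|_{t=0}e^{-wt\sigma}F\bigl(e^{2t\sigma}g,e^{-at\sigma}u\bigr) . \]
Variation obeys the Leibniz rule, and it commutes with contraction because $g'=0$. The formulas above show that $u$, $f$, $\psi$, $A_0$ and $\kappa$ have zero variation, and that
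\begin{equation}
 \label{eqn:variations}
 \begin{aligned}
  (du)' & = -au\,d\sigma, & P' & = -\nabla^2\sigma, & J' & = -\Delta\sigma, \\
  (df)' & = -af\,d\sigma, & \oP' & = -\onabla^2\sigma, & \oJ' & = -\oDelta\sigma, \\
  (d\psi)' & = -(a+1)\psi\,d\sigma, \quad & \mu' & = \eta\sigma, & N' & = (\eta\sigma)h .
 \end{aligned}
\end{equation}
Moreover, $(\Delta u)'=(n-1-2a)\lp\nabla u,\nabla\sigma\rp-au\Delta\sigma$ and $n-1-2a=2$, so
\begin{equation}
 \label{eqn:Dprime}
 (Du)'=2\lp\nabla u,\nabla\sigma\rp .
\end{equation}

\begin{remark}
 All that we use about the symmetric tensor $\oP$ is that it has weight zero, trace $\oJ$, and variation $-\onabla^2\sigma$. For $n=2$ we take
 \begin{equation}
  \label{eqn:mobius}
  \oP=P\rv_{TM}+\mu A_0+\tfrac12(\mu^2-\kappa)h ,
 \end{equation}
 which represents the induced M\"obius structure (cf.\ \cite{BurstallCalderbank}). Its trace is $\oJ$ by~\eqref{eqn:gauss}. Its variation is $-\onabla^2\sigma$ because $\nabla^2\sigma\rv_{TM}=\onabla^2\sigma+(\eta\sigma)A$. Some such choice is needed: the term $\lp A_0,\oP\rp$ has variation $-\lp A_0,\onabla^2\sigma\rp$, so it can be dropped from $T_3^3$ only if $M$ is umbilic.
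\end{remark}

\section{Conformal invariance of the energy}
\label{sec:energy}

The variation of the interior density is a divergence.

\begin{lem}
 \label{lem:interior}
 It holds that $I(u)'=\delta Y$, where
 \[ Y=4\lp\nabla u,\nabla\sigma\rp\nabla u-2\lv\nabla u\rv^2\nabla\sigma+4au^2(P-Jg)(\nabla\sigma) . \]
\end{lem}

\begin{proof}
 Applying~\eqref{eqn:variations} and~\eqref{eqn:Dprime} to~\eqref{eqn:I} gives
 \begin{align*}
  I(u)' & = 4\lp\nabla u,\nabla\sigma\rp\Delta u+4\nabla^2\sigma(\nabla u,\nabla u)-2\lv\nabla u\rv^2\Delta\sigma \\
  & \quad +8au\,(P-Jg)(\nabla u,\nabla\sigma)+4au^2\lp P-Jg,\nabla^2\sigma\rp .
 \end{align*}
 The first line is the divergence of the first two summands of $Y$, in which the terms $\pm4\nabla^2u(\nabla u,\nabla\sigma)$ cancel. The second line is the divergence of the third summand, by the Bianchi identity.
\end{proof}

The variation of the boundary density cancels the flux of $Y$.

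\begin{lem}
 \label{lem:boundary}
 Along $M$ it holds that
 \[ b(u)'+\lp Y,\eta\rp=-4a\,\odelta\bigl(f\psi\onabla\sigma+f^2N(\onabla\sigma)\bigr) . \]
\end{lem}

\begin{proof}
 Write $b(u)=b_1+b_2+b_3$, where
 \begin{align*}
  b_1 & = 4\lp\onabla f,\onabla\psi\rp+4a\oJ f\psi, \\
  b_2 & = (4N-2\mu h)(\onabla f,\onabla f)+4a\lp N,\oP\rp f^2, \\
  b_3 & = -2\mu\psi^2+2a(\mu^2+\kappa)f\psi+a\bigl(4\kappa\mu-(n-1)\mu^3\bigr)f^2 .
 \end{align*}
 By~\eqref{eqn:variations},
 \begin{align*}
  b_1' & = -4\psi\lp\onabla f,\onabla\sigma\rp-4a\,\odelta(f\psi\onabla\sigma), \\
  b_2' & = \bigl(2\lv\onabla f\rv^2+4a\oJ f^2\bigr)\eta\sigma+4a\mu f\lp\onabla f,\onabla\sigma\rp \\
  & \quad -4a\,\odelta\bigl(f^2N(\onabla\sigma)\bigr)+4af^2\lp\odelta N,\onabla\sigma\rp .
 \end{align*}
 In $b_3$ only $\mu$ varies. Using $\eta u=\psi-a\mu f$ and $3(n-1)=2a+2n$, we get
 \[ b_3'=\frac{\partial b_3}{\partial\mu}\,\eta\sigma=\Bigl(-2(\eta u)^2+4a\bigl(\kappa-\tfrac n2\mu^2\bigr)f^2\Bigr)\eta\sigma . \]
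 Add these three formulas and apply~\eqref{eqn:gauss} and~\eqref{eqn:codazzi}. Apart from the two divergences, the sum is
 \[ -4(\eta u)\lp\onabla f,\onabla\sigma\rp-4af^2P(\eta,\onabla\sigma)+\Bigl(2\lv\onabla f\rv^2-2(\eta u)^2+4a\bigl(J-P(\eta,\eta)\bigr)f^2\Bigr)\eta\sigma . \]
 Splitting $\nabla u$ and $\nabla\sigma$ into tangential and normal parts shows that this is $-\lp Y,\eta\rp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariance}]
 The densities $I(u)$ and $b(u)$ have weights $-2a-4=-(n+1)$ and $-2a-3=-n$, opposite to those of the volume elements of $X$ and $M$. Thus the derivative of $\mE(u,u)$ along the path $(e^{2t\sigma}g,e^{-at\sigma}u)$ at $t=0$ is
 \[ \int_XI(u)'+\oint_Mb(u)'=\oint_M\bigl(\lp Y,\eta\rp+b(u)'\bigr)=0 \]
 by Lemmas~\ref{lem:interior} and~\ref{lem:boundary}. As $(g,u)$ is arbitrary, the derivative vanishes for every $t$. Compare $t=0$ with $t=1$ and polarize.
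\end{proof}

\section{The boundary operators}
\label{sec:operators}

It remains to integrate by parts and to recognize the operators which appear.

\begin{proof}[Proof of Proposition~\ref{prop:green}]
 Since $D^2v=\Delta^2v-2a\,\delta(J\nabla v)+(a^2J^2-a\Delta J)v$ and $2a+2=n-1$, we have
 \[ L_4v=D^2v+\delta\bigl((4P-2Jg)(\nabla v)\bigr)+2a\left(J^2-\lv P\rv^2\right)v . \]
 Green's formula therefore gives
 \[ \int_XI(u,v)=\int_Xu\,L_4v+\oint_M\Bigl((\eta u)Dv-u\,\eta Dv-u\,(4P-2Jg)(\eta,\nabla v)\Bigr) . \]
 Substitute $\eta u=\psi_1-a\mu f_1$, add $\oint b(u,v)$, and move all tangential derivatives off $f_1$ and $\psi_1$. The result is
 \[ \mE(u,v)=\int_Xu\,L_4v+\oint_M\left(f_1C_3v+\psi_1C_2v\right), \]
 where
 \begin{align*}
  C_2v & = Dv-2\oDelta v-2\mu\psi_2+aUv, \\
  C_3v & = -\bigl[\eta Dv+a\mu Dv\bigr]-\bigl[(4P-2Jg)(\eta,\nabla v)+\odelta\bigl((4N-2\mu h)(\onabla v)\bigr)\bigr] \\
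  & \quad +\bigl[-2\oDelta\psi_2+aU\psi_2+aVv\bigr] .
 \end{align*}

 We must show that $C_k=B_k^3$. By~\eqref{eqn:laplace} and $\psi_2=\eta v+a\mu v$,
 \[ C_2v=-\oDelta v+\nabla^2v(\eta,\eta)+(n-2)\mu\,\eta v+a(U-J-2\mu^2)v , \]
 and~\eqref{eqn:gauss} gives
 \begin{equation}
  \label{eqn:T2}
  U-J-2\mu^2=\oJ-P(\eta,\eta)+\tfrac{n-2}{2}\mu^2=T_2^3 .
 \end{equation}
 So $C_2=B_2^3$.

 Next, expand the three brackets of $C_3v$ with their signs, using~\eqref{eqn:laplace} in the first and~\eqref{eqn:codazzi} in the second. They are, in order,
 \begin{align*}
  & -\eta\Delta v-a\mu\nabla^2v(\eta,\eta)-a\mu\oDelta v+a(J-n\mu^2)\eta v+a(\eta J+a\mu J)v, \\
  & \tfrac{4}{n-1}\lp A_0,\onabla^2v\rp-2\mu\oDelta v+2\lp\onabla\mu,\onabla v\rp+\bigl(2J-4P(\eta,\eta)\bigr)\eta v, \\
  & -2\oDelta\eta v-2a\mu\oDelta v-4a\lp\onabla\mu,\onabla v\rp+aU\eta v+a(-2\oDelta\mu+a\mu U+V)v .
 \end{align*}
 In the sum, $\mu\oDelta v$ has coefficient $-(3a+2)=-\frac{3n-5}{2}$, and $\lp\onabla\mu,\onabla v\rp$ has coefficient $2-4a=-2(n-4)$. By~\eqref{eqn:gauss}, the coefficient of $\eta v$ is
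 \begin{multline*}
  (a+2)J+aU-4P(\eta,\eta)-an\mu^2 \\
  =(3a+2)\oJ+(a-2)P(\eta,\eta)+(2a+2)\kappa-\Bigl(\tfrac{n(a+2)}{2}+a(n-1)\Bigr)\mu^2=S_2^3 .
 \end{multline*}
 Likewise, the coefficient of $v$ is $a$ times
 \begin{equation}
  \label{eqn:T3}
  \begin{split}
   & \eta J-2\oDelta\mu+a\mu(J+U)+V \\
   & \qquad =\eta J-2\oDelta\mu-\tfrac{4}{n-1}\lp A_0,\oP\rp+a\mu P(\eta,\eta) \\
   & \qquad\quad +(3a+4)\mu\oJ+(2a+4)\kappa\mu-\Bigl(\tfrac{a(n-2)}{2}+n-1\Bigr)\mu^3=T_3^3 .
  \end{split}
 \end{equation}
 The remaining four terms appear unchanged in $B_3^3v$. So $C_3=B_3^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 (1) The cases $k=0,1$ are~\eqref{eqn:data}. Put $\hu=e^{-a\sigma}u$ and $\hv=e^{-a\sigma}v$. Propositions~\ref{prop:invariance} and~\ref{prop:green} give $\widehat{\mQ}_4(\hu,\hv)=\mQ_4(u,v)$. By~\eqref{eqn:data} and $n=2a+3$, this equality reads
 \begin{multline*}
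  0=\int_Xu\bigl(e^{(a+4)\sigma}\hL_4\hv-L_4v\bigr) \\
  +\oint_M\Bigl(f_1\bigl(e^{(a+3)\sigma}\hB_3^3\hv-B_3^3v\bigr)+\psi_1\bigl(e^{(a+2)\sigma}\hB_2^3\hv-B_2^3v\bigr)\Bigr) .
 \end{multline*}
 Taking $u$ supported in the interior shows that $e^{(a+4)\sigma}\hL_4\hv=L_4v$, which is the covariance of the Paneitz operator. Hence the boundary integral vanishes for every $u$. The values of $u$ and $\eta u$ on $M$ can be prescribed independently, and therefore so can $f_1$ and $\psi_1$. It follows that $e^{(a+k)\sigma}\hB_k^3\hv=B_k^3v$ for $k=2,3$, as claimed.

 (2) The form $\mQ_4=\mE$ is symmetric by construction. To obtain~\eqref{eqn:case}, note that $I(u,v)$ exceeds the interior integrand there by $a\bigl(uv\Delta J-J\Delta(uv)\bigr)$. This difference integrates to
 \[ a\oint_M\bigl(uv\,\eta J-J\eta(uv)\bigr)=a\oint_M\bigl((\eta J+2a\mu J)f_1f_2-J(f_1\psi_2+f_2\psi_1)\bigr) . \]
 Adding the last integrand to $b(u,v)$ replaces $U$ by $U-J$ and $V$ by $V+\eta J+2a\mu J$. By~\eqref{eqn:T2} and~\eqref{eqn:T3}, these equal $\cT_2^3$ and $2\oDelta\mu+T_3^3-a\mu\cT_2^3$, respectively. Since $4N-2\mu h=\frac2nHh-\frac{4}{n-1}A_0$, we arrive at~\eqref{eqn:case}.
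\end{proof}

\end{document}
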